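\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathsf{e}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LK}{\mathrm{LK}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Xm}{X^{\mathrm m}}
\newcommand{\Ym}{Y^{\mathrm m}}
\newcommand{\Xe}{X^{\mathrm e}}
\newcommand{\Ye}{Y^{\mathrm e}}

\title{A L\'evy--Khintchine characterization of Markov processes in Laplace duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

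\begin{document}
\maketitle

\begin{abstract}
Two Markov processes on $[0,\infty)^d$ are in Laplace duality when $\EE_x[e^{-X_ty}]=\EE^y[e^{-xY_t}]$. We determine all the infinitesimal dynamics for which this identity can hold. Stochastic continuity alone forces both sides to be differentiable at $t=0$. The derivative is $e^{-xy}\psi(x,y)$, where $\psi$ has the L\'evy--Khintchine form in each variable and is nonpositive on orthogonal pairs. Conversely, every such $\psi$ generates a pair of processes in duality, with no moment, growth, Lipschitz or non-explosion hypothesis. In the absence of immigration, the martingale problem of one process is well posed if and only if the other does not explode. In dimension one, the process stopped at $0$ and $\infty$ is always unique in law, and it always has a Fellerian extension in duality with the stopped dual process. For continuous-state branching processes with L\'evy--Khintchine drift-interaction, this gives the extension for arbitrary mechanisms, and regular boundaries turn out to be always non-sticky and regular for themselves. We also obtain these processes as limits of contact processes, in which the duality is time reversal.
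\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of the theory of continuous-state branching (CB) processes rests on the identity
\begin{equation}\label{eq:duality}
\EE_x[e^{-X_ty}]=\EE^y[e^{-xY_t}],\qquad t\ge0,
\end{equation}
in which $Y$ solves a differential equation. When $Y$ is deterministic up to a killing time, the processes satisfying \eqref{eq:duality} are completely classified by L\'evy--Khintchine functions. This is due to Silverstein \cite{Sil} for CB processes, to Kawazu and Watanabe \cite{KW} when there is immigration, and to Duffie, Filipovi\'c and Schachermayer \cite{DFS} in several dimensions, where one speaks of \emph{affine} processes. The last work assumes differentiability in time, which Keller-Ressel, Schachermayer and Teichmann \cite{KST} later proved to be automatic.

With a random $Y$, the \emph{Laplace duality} \eqref{eq:duality} covers populations that interact. It holds for Lambert's logistic process \cite{Lam}, see Hutzenthaler and Wakolbinger \cite{HW} and Foucart \cite{F19}, and for branching processes with collisions \cite{FV24}. Foucart and Rebotier \cite{FR} study the CB processes with drift-interaction, $\mathrm{CBDI}(\Psi,\hat\Psi)$. Here a drift $-\hat\Psi$ of L\'evy--Khintchine form is added to a CB process with mechanism $\Psi$, and the dual is obtained by swapping $\Psi$ and $\hat\Psi$. Under integral conditions on the mechanisms, they prove \eqref{eq:duality} and extend the process at $\infty$. They extend it at $0$ when, in addition, $\Psi$ has no diffusive part.

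A general one-dimensional framework is due to Foucart and Vidmar \cite{FV25}. They relate \eqref{eq:duality} to the complete monotonicity of the semigroup. When the exponentials lie in the domain of the generator $\mathcal X$, they encode the dynamics in the \emph{symbol} $\psi$ given by $\mathcal Xe^{-\cdot\,y}(x)=e^{-xy}\psi(x,y)$, and they give sufficient conditions for a symbol to produce a duality. Such conditions are customary, because a duality between generators need not pass to the semigroups, see \cite[Section 4.4]{EK} and \cite{JK}. The difficulty arises when one process is near $\infty$ while the other is near $0$.

Our purpose is to answer the question that lies behind these works: \emph{which Markov dynamics have a Laplace dual?} We work on $K=[0,\infty)^d$ and write $xy$ for the scalar product. Call $\psi:K\times K\to\mathbb R$ a \emph{dual symbol} if
\begin{itemize}
\item for each $x$, $\psi(x,\cdot)$ is a L\'evy--Khintchine function whose jumps $u$ satisfy $x+u\in K$;
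\item for each $y$, $\psi(\cdot,y)$ is a L\'evy--Khintchine function whose jumps $u$ satisfy $y+u\in K$;
\item $\psi(x,y)\le0$ whenever $xy=0$.
\end{itemize}
The main result, which combines Theorems \ref{thm:necessity} and \ref{thm:existence}, is the following.
\begin{quote}
\emph{Every stochastically continuous pair of Markov semigroups on $K$ in Laplace duality has a symbol, and the symbols that occur are exactly the dual symbols.}
\end{quote}
Both processes may diffuse, jump in any direction, be killed and explode. Affine processes on $K$ correspond to symbols that are affine in $x$, and CBDIs to $\psi(x,y)=x\Psi(y)+y\hat\Psi(x)$. Dual symbols form a convex cone, so any superposition of dynamics that have a Laplace dual has one too.

The pair we construct is canonical: each process is the largest solution of its martingale problem in the Laplace order. This leads to an exact uniqueness criterion, Theorem \ref{thm:uniqueness}. If $X$ receives no immigration, its martingale problem is well posed if and only if the canonical $Y$ does not explode, and if and only if no solution can leave the origin.

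In dimension one we go further. Theorem \ref{thm:dimone} shows, for every dual symbol, that the \emph{minimal} processes $\Xm$ and $\Ym$, which are stopped at $0$ and $\infty$, are unique in law. It also provides a Feller process $\Xe$ on $[0,\infty]$ that extends $\Xm$ and satisfies
\[\EE_x[e^{-\Xe_ty}]=\EE^y[e^{-x\Ym_t}],\qquad x,y\in(0,\infty).\]
Dual symbols are therefore in bijection with the minimal Markov processes that have a Laplace dual, Corollary \ref{cor:bijection}.

For CBDIs, this gives the duality and the Fellerian extensions of \cite{FR} with no hypothesis on the mechanisms, and at both boundaries at once. We also address two questions left open there. Theorem \ref{thm:cbdi} shows that a regular boundary is always non-sticky and regular for itself, which \cite{FR} proves for certain regularly varying mechanisms. Proposition \ref{prop:contact} derives L\'evy--Khintchine interactions from an individual-based model. We do not give explicit tests for the accessibility of the boundaries; for sufficient conditions see \cite{FR,Reb}.

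The proofs rest on two consequences of having the L\'evy--Khintchine form in \emph{both} variables (Lemma \ref{lem:bounds}). First, a dual symbol is controlled by its values at finitely many points. Together with an averaging in time, a classical device also used in \cite{KST}, this gives differentiability. Second, one always has $\psi(x,y)\ge-C(1+|x|)(1+|y|)$. It follows that the perturbed symbol $\psi-\epsilon|x|-\epsilon|y|$ rules out explosion of \emph{both} processes. A duality argument of Ethier--Kurtz type \cite[Section 4.4]{EK} then applies, and the limit $\epsilon\downarrow0$ is monotone. A vanishing immigration in one of the two processes was used in \cite[Section 5]{FR}, following Foucart and Zhou \cite{FZ}.

Section \ref{sec:prelim} collects the estimates on symbols and martingale problems. The two halves of the characterization are proved in Sections \ref{sec:necessity} and \ref{sec:existence}. Section \ref{sec:dimone} treats dimension one, and Section \ref{sec:examples} contains the applications.

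\section{Preliminaries}\label{sec:prelim}

\textbf{Notation.} Set $K^\circ=(0,\infty)^d$, $\one=(1,\dots,1)$ and $|x|=\sum_i|x_i|$. Let $\bar K=K\cup\{\infty\}$ be the one-point compactification, with $|\infty|=\infty$. We write $\ee_y(x)=e^{-xy}$, and this quantity is $0$ as soon as $x$ or $y$ is $\infty$. In particular $\ee_0$ is the indicator of $K$. The constants and the functions $\ee_y$, $y\in K^\circ$, span a dense subalgebra $\mathcal E$ of $\mathrm C(\bar K)$. A sub-probability on $K$ is identified with a probability on $\bar K$. Constants $C$ may change from line to line.

\begin{defi}
A \emph{Laplace pair} consists of two semigroups $(P_t)$ and $(Q_t)$ of sub-probability kernels on $K$ such that, for all $x,y\in K$,
\[P_t\ee_y(x)=Q_t\ee_x(y)=:F_t(x,y),\qquad \lim_{t\downarrow0}F_t(x,y)=e^{-xy}.\]
\end{defi}
The second condition is stochastic continuity: $P_t(x,\cdot)\to\delta_x$ and $Q_t(y,\cdot)\to\delta_y$ weakly. A semigroup is \emph{conservative} if it consists of probability kernels on $K$.

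\subsection{L\'evy--Khintchine functions and dual symbols}

For $x\in K$, let $\LK_x$ be the set of functions on $K$ of the form
\begin{equation}\label{eq:LK}
\Lambda(y)=y\cdot ay-by-c+\int\big(e^{-uy}-1+uy\,1_{\{|u|\le1\}}\big)\nu(\dd u).
\end{equation}
Here $a$ is a positive semidefinite matrix, $b\in\mathbb R^d$, $c\ge0$, and $\nu$ is a measure on $(K-x)\setminus\{0\}$ such that
\[\|\Lambda\|:=\operatorname{tr}a+|b|+c+\int(1\wedge|u|^2)\,\nu(\dd u)<\infty.\]
Such a function is continuous and convex on $K$, satisfies $\Lambda(0)\le0$, and determines $(a,b,c,\nu)$. Since $e^{-uy}\le e^{xy}$ on $K-x$,
\begin{equation}\label{eq:trivial}
|\Lambda(y)|\le C_r\|\Lambda\|\qquad\text{for }|x|,|y|\le r.
\end{equation}
For $f$ bounded and Borel on $\bar K$, and $\mathrm C^2$ near $x$, put
\begin{align*}
Lf={}&\operatorname{tr}\big(a\nabla^2f(x)\big)+b\nabla f(x)+c\big(f(\infty)-f(x)\big)\\
&+\int\big(f(x+u)-f(x)-u\nabla f(x)1_{\{|u|\le1\}}\big)\nu(\dd u),
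\end{align*}
so that $L\ee_y=e^{-xy}\Lambda(y)$. When $x\in K^\circ$, let $\|f\|_x$ be the sum of $\sup_{\bar K}|f|$ and of the $\mathrm C^2$ norm of $f$ on the ball of centre $x$ and radius $\frac12(1\wedge\min_ix_i)$. With constants $C_x$ that are locally bounded on $K^\circ$, we have
\begin{equation}\label{eq:norm}
|Lf|\le C_x\|\Lambda\|\,\|f\|_x,\qquad \sup_{w\in K}\|\ee_w\|_x\le C_x,\qquad \lim_{w\to y}\|\ee_w-\ee_y\|_x=0\ \text{ for }y\in K^\circ.
\end{equation}
Fix a basis $y_1,\dots,y_d\in K^\circ$ of $\mathbb R^d$ and set $\Gamma=\{y_i,2y_i:1\le i\le d\}$.

\begin{lem}\label{lem:LK}\
\begin{enumerate}[(1)]
\item If $|x|\le r$ and $\Lambda\in\LK_x$, then $\|\Lambda\|\le C_r\max_\Gamma|\Lambda|$.
\item If $x_n\to x$ in $K$ and $\Lambda_n\in\LK_{x_n}$ converge pointwise on $K^\circ$, then the limit is the restriction of some $\Lambda\in\LK_x$. If $\Lambda(0)=0$, the convergence holds on all of $K$.
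\end{enumerate}
\end{lem}

\begin{proof}
One has
\[\Lambda(2y_i)-2\Lambda(y_i)=2y_i\cdot ay_i+c+\int(1-e^{-uy_i})^2\nu(\dd u).\]
Since the $y_i$ form a basis, summing over $i$ bounds $\operatorname{tr}a$, $c$ and $\int(1\wedge|u|^2)\nu(\dd u)$. Then \eqref{eq:LK} at $y_1,\dots,y_d$ bounds $b$. This is (1).

For (2), let $\chi\ge0$ be continuous, compactly supported and equal to $1$ near $0$. Write
\[\Lambda_n(y)=y\cdot\tilde a_ny-\tilde b_ny+\int g_y\,\dd m_n,\qquad g_y(u)=\frac{e^{-uy}-1+\big(uy-\frac12(uy)^2\big)\chi(u)}{1\wedge|u|^2},\]
where $g_y(0)=0$, $g_y(\infty)=-1$, $m_n=(1\wedge|u|^2)\nu_n+c_n\delta_\infty$ and $\tilde a_n=a_n+\frac12\int uu^\top\chi\,\dd\nu_n$. By (1), every subsequence has a further subsequence along which $\tilde a_n$ and $\tilde b_n$ converge, and $m_n$ converges weakly on a compact set $(K-r\one)\cup\{\infty\}$. The limit $m$ is carried by $(K-x)\cup\{\infty\}$. For $y\in K^\circ$ the function $g_y$ is continuous on that compact set. So the limit of $\Lambda_n$ has the form \eqref{eq:LK} with $c=m(\{\infty\})$, and its matrix $a$ is positive semidefinite by Fatou's lemma. For $y\in K$, the function $g_y$ is bounded and can be discontinuous only at $\infty$, which $m$ does not charge if $\Lambda(0)=0$.
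\end{proof}

\begin{defi}\label{def:symbol}
A function $\psi:K\times K\to\mathbb R$ is a \emph{dual symbol} if $\psi(x,\cdot)\in\LK_x$ and $\psi(\cdot,y)\in\LK_y$ for all $x,y\in K$, and $\psi(x,y)\le0$ whenever $xy=0$. We then set
\[\hat\psi(y,x):=\psi(x,y),\qquad\phi(x,y):=e^{-xy}\psi(x,y),\qquad\phi(\infty,y):=0.\]
\end{defi}
Clearly $\hat\psi$ is also a dual symbol. A dual symbol is separately continuous, hence Borel and determined by its values on $K^\circ\times K^\circ$. When $d=1$ the sign condition is automatic.

\begin{lem}\label{lem:bounds}
Let $\psi$ be a dual symbol and $M=\max_{\Gamma\times\Gamma}|\psi|$. With constants that do not depend on $\psi$,
\begin{enumerate}[(1)]
\item $\|\psi(x,\cdot)\|+\|\psi(\cdot,y)\|+|\psi(x,y)|\le C_rM$ for $|x|,|y|\le r$;
\item $\sup_{x\in K}|\phi(x,y)|\le C_yM$ for $y\in K^\circ$, with $C_y$ locally bounded on $K^\circ$;
\item $\psi(x,y)\ge-CM(1+|x|)(1+|y|)$ on $K\times K$.
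\end{enumerate}
\end{lem}

\begin{proof}
For $y\in\Gamma$, Lemma \ref{lem:LK}-(1) gives $\|\psi(\cdot,y)\|\le CM$. By \eqref{eq:trivial}, $|\psi(x,y)|\le C_rM$ for $|x|\le r$ and $y\in\Gamma$. Applying Lemma \ref{lem:LK}-(1) in the other variable gives $\|\psi(x,\cdot)\|\le C_rM$. The rest of (1) follows by symmetry and \eqref{eq:trivial}. For (2), apply \eqref{eq:norm} to $\psi(\cdot,y)\in\LK_y$ and $f=\ee_x$. Finally, a convex function with $\Lambda(0)\le0$ satisfies $\Lambda(ty)\ge t\Lambda(y)$ for $t\ge1$. Using this in each variable reduces (3) to the case $|x|,|y|\le1$.
\end{proof}

\subsection{The martingale problem}

For a c\`adl\`ag $\bar K$-valued process $X$, set $\sigma_n=\inf\{t:|X_t|>n\}$ and $\zeta=\lim_n\sigma_n$.

\begin{defi}
Let $\psi$ be a dual symbol. A \emph{$\psi$-process} is a c\`adl\`ag $\bar K$-valued process $X$ such that $X_t=\infty$ for $t\ge\zeta$ and, for all $y\in K^\circ$,
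\begin{equation}\label{eq:MP}
\ee_y(X_t)-\int_0^t\phi(X_s,y)\,\dd s,\quad t\ge0,\quad\text{is a martingale.}
\end{equation}
It \emph{explodes} by time $t$ if $\sigma_n<\zeta\le t$ for all $n$.
\end{defi}
A single jump to $\infty$ is a \emph{killing} and does not count as an explosion. If a c\`adl\`ag process $Z$ satisfies \eqref{eq:MP}, then $\lim_nZ_{t\wedge\sigma_n}$ is a $\psi$-process by bounded convergence. We call it $Z$ \emph{absorbed at $\infty$}.

For $q>0$, $w\in K$ and a stopping time $\sigma\le\sigma_n$, we have Dynkin's formula
\begin{equation}\label{eq:dynkin}
\EE[\ee_w(X_0)]=\EE\Big[\int_0^\sigma e^{-qs}\big(q\,\ee_w(X_s)-\phi(X_s,w)\big)\dd s\Big]+\EE\big[e^{-q\sigma}\ee_w(X_\sigma)\big].
\end{equation}
For $w\notin K^\circ$, apply it to $w+\delta\one$ and let $\delta\downarrow0$, using Lemma \ref{lem:bounds}-(1).

The class of $\psi$-processes is stable under shifts at bounded stopping times and under conditioning on the past. Hence, if the initial law determines the one-dimensional marginals, it determines the whole law, and the process is strong Markov \cite[Theorem 4.4.2]{EK}.

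\begin{lem}\label{lem:existence}
There is a $\psi$-process with any prescribed initial law.
\end{lem}

\begin{proof}
Let $L$ be the functional attached to $\psi(x,\cdot)$. We first check that $Lf\ge0$ if $f\in\mathcal E$ attains its minimum over $\bar K$ at $x\in K$. Let $I=\{i:x_i=0\}$ and $i\in I$. Then $u_i\ge0$ for $\nu$-almost every $u$, and $\psi(x,\cdot)\le0$ on the $i$-th coordinate axis. Dividing by the coordinate and letting it tend to $\infty$ gives
\[a_{ii}=0,\qquad \beta_i:=b_i-\int_{|u|\le1}u_i\,\nu(\dd u)\ge0.\]
At the minimum, $\partial_if(x)\ge0$ for $i\in I$. In the remaining coordinates the gradient vanishes and the Hessian is positive semidefinite. Thus every term is nonnegative in
\[Lf=\sum_{j,k\notin I}a_{jk}\partial_{jk}f(x)+\sum_{i\in I}\beta_i\partial_if(x)+c\big(f(\infty)-f(x)\big)+\int\big(f(x+u)-f(x)\big)\nu(\dd u).\]

Put $v(x)=1/(1+|x|)$. By Lemma \ref{lem:bounds}-(2), the operator given by $1\mapsto0$ and $\ee_y\mapsto v\phi(\cdot,y)$ maps $\mathcal E$ into $\mathrm C(\bar K)$. It is densely defined and satisfies the positive maximum principle, so its martingale problem has a c\`adl\`ag solution $Z$ for every initial law \cite[Theorem 4.5.4]{EK}. We absorb $Z$ at $\infty$.

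Let $A_s=\int_0^sv(Z_r)\dd r$ and $\gamma_t=\inf\{s:A_s>t\}$. The martingales $\ee_y(Z_s)-\int_0^s\phi(Z_r,y)\dd A_r$ are bounded up to time $\gamma_t$. So on $\{A_\infty<\infty\}$ the process $\ee_{\one}(Z_s)$ converges, and this forces $Z_s\to\infty$. Set $Z_\infty=\infty$ on that event. By optional stopping, $X_t=Z_{\gamma_t}$ is a $\psi$-process.
\end{proof}

\begin{lem}\label{lem:noexplosion}
If $\psi(x,0)\le-\epsilon|x|$ on $K$ for some $\epsilon>0$, then no $\psi$-process explodes.
\end{lem}

\begin{proof}
Formula \eqref{eq:dynkin} with $w=0$ and $q=1$ gives
\begin{equation}\label{eq:firstmoment}
\EE\Big[\int_0^\zeta e^{-s}(1+\epsilon|X_s|)\dd s\Big]\le1.
\end{equation}
Let $\delta\in(0,1)$ and $f=\ee_0-\ee_{\delta\one}\ge0$. On the event of explosion, $f(X_{\sigma_n})\to1$. Subtracting \eqref{eq:dynkin} at $w=\delta\one$ from \eqref{eq:dynkin} at $w=0$, we obtain
\[\EE[e^{-\zeta};X\text{ explodes}]\le\EE[f(X_0)]+\EE\Big[\int_0^\zeta e^{-s}\big(\phi(X_s,0)-\phi(X_s,\delta\one)\big)^+\dd s\Big].\]
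The positive part tends to $0$ with $\delta$. It is at most $C(1+|X_s|)$, by Lemma \ref{lem:bounds}-(3) and $\phi(\cdot,0)\le0$. By \eqref{eq:firstmoment} and dominated convergence, the right-hand side tends to $0$.
\end{proof}

\subsection{A duality inequality}

\begin{lem}\label{lem:inequality}
Let $\psi'\le\psi$ be dual symbols. Let $X$ be a $\psi$-process and $Y$ an independent $\hat\psi'$-process. Then for all $t\ge0$,
\[\EE[e^{-X_0Y_t}]\le\EE[e^{-X_tY_0}]+\PP(X\text{ explodes by time }t).\]
\end{lem}

\begin{proof}
Let $\sigma=\sigma_n$, and let $\tau$ be the corresponding time for $Y$. Integrate \eqref{eq:dynkin} in $w$ against the measure $\int_0^\infty e^{-qr}\PP(Y_r\in\dd w,\,r<\tau)\dd r$. Do the same with the roles of $X$ and $Y$ exchanged, and subtract. All integrands are bounded, by Lemma \ref{lem:bounds}-(1), and the two terms carrying the factor $q$ cancel. What remains is the Laplace transform in $t$ of the identity
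\begin{align*}
&\EE[e^{-X_0Y_t};t<\tau]+\EE[e^{-X_{t-\tau}Y_\tau};\tau\le t<\tau+\sigma]
+\int_0^t\EE\big[(\phi-\phi')(X_s,Y_{t-s});s<\sigma,\,t-s<\tau\big]\dd s\\
&\qquad=\EE[e^{-X_tY_0};t<\sigma]+\EE[e^{-X_\sigma Y_{t-\sigma}};\sigma\le t<\sigma+\tau].
\end{align*}
As $q$ is arbitrary, this holds for almost every $t$. The second and third terms on the left are nonnegative. The last term on the right is at most $\PP(\sigma_n\le t,\,\sigma_n<\zeta)$, which decreases to the probability of explosion by time $t$. Letting $n\to\infty$ proves the claim for almost every $t$, and then for all $t$ by right-continuity.
\end{proof}

\section{The symbol of a Laplace pair}\label{sec:necessity}

\begin{theo}\label{thm:necessity}
For every Laplace pair there is a unique dual symbol $\psi$ such that
\[\lim_{t\downarrow0}\frac{F_t(x,y)-e^{-xy}}{t}=e^{-xy}\psi(x,y),\qquad x,y\in K^\circ.\]
\end{theo}
We call $\psi$ the \emph{symbol of the pair}.

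\begin{proof}
For $t>0$ put $\psi_t=(e^{xy}F_t-1)/t$ and $\phi_t=e^{-xy}\psi_t$. In each variable $F_t$ is the Laplace transform of a sub-probability on $K$, and $F_t\le1$. Hence $\psi_t$ is a dual symbol, of compound Poisson type. The functional attached to $\psi_t(x,\cdot)$ is
\[L_{t,x}f=\frac{P_tf(x)-f(x)}t.\]
Set $M_t=\max_{\Gamma\times\Gamma}|\psi_t|<\infty$.

\smallskip\noindent\textbf{1. Averaging in time.}
The map $r\mapsto F_r(x,y)$ is right-continuous, by the semigroup property and bounded convergence. For $x,y\in K^\circ$ and $s>0$, let
\[f_{s,y}=\frac1s\int_0^sP_r\ee_y\,\dd r=\frac1s\int_0^s\!\!\int_K\ee_w\,Q_r(y,\dd w)\,\dd r.\]
Since $Q_r(y,\cdot)\to\delta_y$, the second expression and \eqref{eq:norm} show that $\|f_{s,y}-\ee_y\|_x\to0$ as $s\to0$. The first expression gives
\begin{equation}\label{eq:average}
L_{t,x}f_{s,y}=\frac1{st}\int_0^t\big(F_{s+r}(x,y)-F_r(x,y)\big)\dd r.
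\end{equation}
This is at most $1/s$ in absolute value, and it has a limit as $t\to0$. By Lemma \ref{lem:bounds}-(1) and \eqref{eq:norm},
\begin{equation}\label{eq:absorb}
|\phi_t(x,y)-L_{t,x}f_{s,y}|\le C_xM_t\,\|f_{s,y}-\ee_y\|_x.
\end{equation}

\smallskip\noindent\textbf{2. Convergence in the interior.}
Take $x,y\in\Gamma$ in \eqref{eq:absorb}. For one small enough $s$, we get $M_t\le C/s+M_t/2$ for all $t$. Hence $\sup_tM_t<\infty$. For arbitrary $x,y\in K^\circ$, \eqref{eq:average} and \eqref{eq:absorb} now give
\[\limsup_{t,t'\to0}|\phi_t(x,y)-\phi_{t'}(x,y)|\le C_x\|f_{s,y}-\ee_y\|_x.\]
Letting $s\to0$, we see that $\psi=\lim_{t\to0}\psi_t$ exists on $K^\circ\times K^\circ$.

\smallskip\noindent\textbf{3. Extension to the boundary.}
The functions $\psi_t$ are convex in each variable. By Lemma \ref{lem:bounds}-(1) they are bounded on bounded sets, uniformly in $t$. The slope of a convex function is at most its increment over the next unit interval. Therefore $\psi_t(x,y)-C_r(|x|+|y|)$ is nonincreasing in each coordinate on $\{|x|,|y|\le r\}$. The same holds for $\psi$ in the interior. Consequently, for $x,y\in K$, the limit
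\[\psi(x,y):=\lim_{\delta,\delta'\downarrow0}\psi(x+\delta\one,y+\delta'\one)\]
exists, is finite, and can be computed as an iterated limit in either order.

Let $\delta\downarrow0$ first. Two applications of Lemma \ref{lem:LK}-(2) show that $\psi(x,\cdot)\in\LK_x$, and that the definition is consistent in the interior. The other order gives $\psi(\cdot,y)\in\LK_y$. Finally, if $xy=0$, then
\[\psi_t(x+\delta\one,y+\delta\one)\le\psi_t(x,y)+C\delta\le C\delta,\]
so that $\psi(x,y)\le0$.
\end{proof}

\section{Construction of the canonical pair}\label{sec:existence}

\subsection{Existence}

\begin{theo}\label{thm:existence}
Every dual symbol $\psi$ is the symbol of a Laplace pair $(P,Q)$ with the following properties.
\begin{enumerate}[(1)]
\item For every initial law, there is a strong Markov $\psi$-process with semigroup $P$.
\item Every $\psi$-process $X'$ satisfies
\begin{equation}\label{eq:maximal}
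\EE[\ee_y(X'_t)]\ge\EE[F_t(X'_0,y)],\qquad y\in K,\ t\ge0,
\end{equation}
where $F_t(\infty,y)=0$.
\end{enumerate}
The same holds for $Q$ and $\hat\psi$.
\end{theo}
Properties (1) and (2) determine the pair. We call it, and the processes in (1), \emph{canonical}.

\begin{proof}
\textbf{1. The perturbed symbol.}
For $\epsilon>0$ set
\[\psi^\epsilon(x,y)=\psi(x,y)-\epsilon|x|-\epsilon|y|.\]
This is a dual symbol: each process gets an extra drift $\epsilon\one$ and is killed at an extra rate $\epsilon|\cdot|$. By Lemmas \ref{lem:existence} and \ref{lem:noexplosion}, $\psi^\epsilon$-processes $X$ and $\hat\psi^\epsilon$-processes $Y$ exist and do not explode. For independent $X$ and $Y$, Lemma \ref{lem:inequality} applies in both directions and gives
\begin{equation}\label{eq:epsduality}
\EE[e^{-X_tY_0}]=\EE[e^{-X_0Y_t}].
\end{equation}
When $X_0=x$ and $Y_0=y$, denote this value by $F^\epsilon_t(x,y)$. It does not depend on the choice of either process, and neither do the laws $P^\epsilon_t(x,\cdot)$ of $X_t$ and $Q^\epsilon_t(y,\cdot)$ of $Y_t$. Applying \eqref{eq:epsduality} to the shifted process $X_{t+\cdot}$ yields
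\begin{equation}\label{eq:CK}
F^\epsilon_{t+s}(x,y)=\iint_{K\times K}e^{-zw}P^\epsilon_t(x,\dd z)Q^\epsilon_s(y,\dd w).
\end{equation}

\smallskip\noindent\textbf{2. The monotone limit.}
By Lemma \ref{lem:inequality}, $F^\epsilon_t$ increases as $\epsilon\downarrow0$. Let $F_t$ be the limit. We have $F^\epsilon_t(x,y)=\sup_{\delta>0}F^\epsilon_t(x,y+\delta\one)$. Exchanging suprema gives the same identity for $F_t$.

By the continuity theorem, $P^\epsilon_t(x,\cdot)$ converges vaguely on $K$ to a sub-probability $P_t(x,\cdot)$. Its Laplace transform equals $F_t(x,\cdot)$ on $K^\circ$, and hence on $K$ by the identity just noted. Taking $y=0$, the total masses converge, so the convergence is weak on $K$. Define $Q_t$ in the same way. Both are kernels, since $F_t$ is separately continuous. Weak convergence lets us pass to the limit in \eqref{eq:CK}, which gives
\[F_{t+s}(x,y)=P_tP_s\ee_y(x)=Q_sQ_t\ee_x(y).\]
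Thus $P$ and $Q$ are semigroups.

\smallskip\noindent\textbf{3. Identification of the symbol.}
For $y\in K^\circ$, the function $\phi(\cdot,y)$ is bounded and continuous on $K$, and it is the uniform limit of $\ee_y\psi^\epsilon(\cdot,y)$. Taking expectations in \eqref{eq:MP} and letting $\epsilon\to0$, we get
\begin{equation}\label{eq:forward}
P_t\ee_y=\ee_y+\int_0^tP_s\phi(\cdot,y)\,\dd s,\qquad y\in K^\circ.
\end{equation}
Hence $P_t(x,\cdot)\to\delta_x$ vaguely as $t\to0$, and therefore weakly. So $(P,Q)$ is a Laplace pair, and \eqref{eq:forward} shows that its symbol is $\psi$.

\smallskip\noindent\textbf{4. Maximality.}
Let $X'$ be a $\psi$-process. Killing it at rate $\epsilon|X'_t|$ produces a process $X''$ for the dual symbol $\psi-\epsilon|x|\ge\psi^\epsilon$. By Lemma \ref{lem:noexplosion}, $X''$ does not explode. Lemma \ref{lem:inequality} then gives
\[\EE[F^\epsilon_t(X'_0,y)]\le\EE[\ee_y(X''_t)]\le\EE[\ee_y(X'_t)].\]
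Letting $\epsilon\to0$ proves \eqref{eq:maximal}.

\smallskip\noindent\textbf{5. Sample paths.}
Let $X$ be a Markov process on $\bar K$ with semigroup $P$. It is right-continuous in probability. By \eqref{eq:forward}, $\ee_y(X_t)+C_yt$ is a submartingale for $y\in K^\circ$. So $X$ has a c\`adl\`ag modification, which satisfies \eqref{eq:MP} by \eqref{eq:forward}.

Let $X'$ be $X$ absorbed at $\infty$. Inequality \eqref{eq:maximal} with $y=0$ reads $\PP(X'_t\in K)\ge\PP(X_t\in K)$, which forces $X'_t=X_t$ almost surely. Thus $X$ is a $\psi$-process. Finally, $P_t\ee_y$ is continuous on $K$ and $\infty$ is absorbing, so $s\mapsto P_t\ee_y(X_s)$ is right-continuous. The strong Markov property follows by approximating stopping times from above.
\end{proof}

\subsection{Uniqueness and explosion of the dual process}

The condition $\psi(0,\cdot)=0$ below means that there is no immigration into the empty population.

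\begin{theo}\label{thm:uniqueness}
Let $(P,Q)$ be the canonical pair of a dual symbol $\psi$.
\begin{enumerate}[(1)]
\item If the canonical $\hat\psi$-process does not explode from any $y\in K^\circ$, then the law of a $\psi$-process is determined by its initial law.
\item If $\psi(0,\cdot)=0$, the following are equivalent:
\begin{enumerate}[(a)]
\item for every initial law, the $\psi$-process is unique in law;
\item the only $\psi$-process started from $0$ is the zero process;
\item $Q$ is conservative.
\end{enumerate}
\item If $P$ and $Q$ are conservative, then $(P,Q)$ is the only Laplace pair with symbol $\psi$.
\end{enumerate}
\end{theo}

\begin{proof}
(1) Lemma \ref{lem:inequality}, with the roles of the processes exchanged, gives the reverse of \eqref{eq:maximal} for $y\in K^\circ$. So the initial law determines the marginals.

(2) By (1), (c) implies (a). Since the zero process is a $\psi$-process, (a) implies (b). Under (b), $Q_t\ee_0(y)=P_t\ee_y(0)=1$, which is (c).

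(3) Apply \eqref{eq:dynkin} with $w=0$ to the conservative canonical $\hat\psi$-process. Since $\psi(0,\cdot)$ is continuous and nonpositive, it must vanish. Let $(P',Q')$ be any Laplace pair with symbol $\psi$, and let $y\in K^\circ$. By the last assertion of Lemma \ref{lem:LK}, $(P'_h\ee_y-\ee_y)/h$ tends to $\phi(\cdot,y)$ at every point of $K$ as $h\to0$. The convergence is bounded, by Lemma \ref{lem:bounds}-(2). Apply $\int_0^tP'_s\,\dd s$ and let $h\to0$. This shows that $P'$ satisfies \eqref{eq:forward}.

As in Step 5 above, a Markov process with semigroup $P'$ then has a c\`adl\`ag version that satisfies \eqref{eq:MP}. Once absorbed at $\infty$, it has the canonical law by (1). Hence $\zeta=\infty$ almost surely and $P'=P$. It follows that $Q'=Q$.
\end{proof}

\begin{rem}\label{rem:osgood}
Suppose that $\psi(0,\cdot)=0$ and $\psi(x,\one)\ge-\Phi(|x|)$, where $\Phi$ is concave and increasing, $\Phi(0)=0$ and $\int_0^1\dd u/\Phi(u)=\infty$. Then (b) holds. Indeed $e^{-u}\Phi(u)\le\Phi(1-e^{-u})$. For a $\psi$-process started from $0$, Jensen's inequality shows that $m(t)=\EE[1-\ee_{\one}(X_t)]$ satisfies $m(t)\le\int_0^t\Phi(m(s))\dd s$. By Osgood's lemma, $m=0$.
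\end{rem}

\section{Minimal processes and Fellerian extensions in dimension one}\label{sec:dimone}

In this section $d=1$, so that $\bar K=[0,\infty]$. We now allow other behaviors at the boundaries than the canonical one.

\subsection{Construction of the extension}

\begin{defi}\label{def:minimal}
A c\`adl\`ag process in $[0,\infty]$ is \emph{minimal} if it stays at $\Delta\in\{0,\infty\}$ from the first time at which it, or its left limit, equals $\Delta$. A \emph{minimal $\psi$-process} is a minimal process that satisfies \eqref{eq:MP} with $\phi(0,y)$ replaced by $0$.
\end{defi}
One obtains such a process by stopping a $\psi$-process when it passes below $1/n$ and letting $n\to\infty$. For the canonical pair and $q>0$, put
\[G_q(x,y)=\int_0^\infty qe^{-qt}F_t(x,y)\,\dd t,\qquad G_q(x,\infty)=0.\]

\begin{theo}\label{thm:dimone}
Let $\psi$ be a dual symbol on $[0,\infty)^2$.
\begin{enumerate}[(1)]
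\item The minimal $\psi$-process $\Xm$ and the minimal $\hat\psi$-process $\Ym$ are unique in law for every initial law, and they are strong Markov. The hitting time $\hat\zeta_0$ of $0$ by $\Ym$ satisfies
\begin{equation}\label{eq:ratio}
\EE^y[e^{-q\hat\zeta_0}]=\lim_{x\to\infty}\frac{G_q(x,y)}{G_q(x,0)}.
\end{equation}
\item There is a unique Feller process $\Xe$ on $[0,\infty]$ such that
\begin{equation}\label{eq:extduality}
\EE_x[e^{-\Xe_ty}]=\EE^y[e^{-x\Ym_t}],\qquad x,y\in(0,\infty),\ t\ge0.
\end{equation}
Stopped upon hitting $\{0,\infty\}$, it has the law of $\Xm$.
\end{enumerate}
\end{theo}
By symmetry, $\Ym$ has a Fellerian extension $\Ye$ in duality with $\Xm$.

\begin{proof}
Let $Y$ be any minimal $\hat\psi$-process, with any initial law. Put $\tau_\epsilon=\inf\{t:Y_t<\epsilon\}$ for $\epsilon>0$. These times increase, as $\epsilon\downarrow0$, to the hitting time $\tau_0$ of $0$. Fix $q>0$ and $x\in(0,\infty)$, and write $G=G_q$.

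\smallskip\noindent\textbf{1. A first passage decomposition.}
We claim that for $\epsilon\ge0$,
\begin{equation}\label{eq:passage}
\EE[G(x,Y_0)]\le\EE\Big[\int_0^{\tau_\epsilon}qe^{-qt}\ee_x(Y_t)\dd t\Big]+\EE\big[e^{-q\tau_\epsilon}G(x,Y_{\tau_\epsilon})\big],
\end{equation}
with equality when $\epsilon=0$.

Follow $Y$ until $\tau_\epsilon$, and continue with a canonical $\hat\psi$-process started from $Y_{\tau_\epsilon}$. The concatenation is a $\hat\psi$-process \cite[Lemma 4.5.15]{EK}. Its inequality \eqref{eq:maximal}, integrated in time, is \eqref{eq:passage}.

For the reverse inequality, let $U=\int_0^\infty qe^{-qt}P_t(x,\cdot)\dd t$. Then $G(x,\cdot)=\int_K\ee_z\,U(\dd z)$, and \eqref{eq:forward} gives
\[\int_K\big(qe^{-zw}-\phi(z,w)\big)U(\dd z)=qe^{-xw},\qquad w\in(0,\infty).\]
Let $\rho_n$ be the exit time of $Y$ from $[1/n,n]$. Write \eqref{eq:dynkin} for $Y$, the function $\ee_z$ and the time $\rho_n$, and integrate against $U(\dd z)$. This is allowed by Lemma \ref{lem:bounds}-(2), and gives
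\[\EE[G(x,Y_0)]=\EE\Big[\int_0^{\rho_n}qe^{-qt}\ee_x(Y_t)\dd t\Big]+\EE\big[e^{-q\rho_n}G(x,Y_{\rho_n})\big].\]
As $\ee_x(\infty)=0$, the time integral increases to the integral up to $\tau_0$. On $\{\tau_0<\infty\}$ we have $\rho_n\to\tau_0$ and $Y_{\rho_n}\to0$. Fatou's lemma completes the proof of the claim.

\smallskip\noindent\textbf{2. Uniqueness.}
Before $\tau_\epsilon$ we have $\ee_x(Y_t)\le e^{-\epsilon x}$, and $G(x,\cdot)\le G(x,0)$. Step 1 therefore gives, for $\epsilon>0$,
\[\EE[e^{-q\tau_0}]\le\frac{\EE[G(x,Y_0)]}{G(x,0)}\le\frac{e^{-\epsilon x}}{G(x,0)}+\EE[e^{-q\tau_\epsilon}].\]
Now $G(\cdot,0)$ is the Laplace transform of $\int_0^\infty qe^{-qt}Q_t(0,\cdot)\dd t$. By stochastic continuity this measure charges $[0,\epsilon/2]$. Hence $e^{-\epsilon x}/G(x,0)\to0$ as $x\to\infty$. Letting $x\to\infty$ and then $\epsilon\to0$, we find
\[\EE[e^{-q\tau_0}]=\lim_{x\to\infty}\frac{\EE[G(x,Y_0)]}{G(x,0)}.\]
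This proves \eqref{eq:ratio}. If $h_q(y)$ denotes the limit in \eqref{eq:ratio}, then $\EE[e^{-q\tau_0}]=\EE[h_q(Y_0)]$. The case $\epsilon=0$ of \eqref{eq:passage} becomes
\begin{equation}\label{eq:resolvent}
\int_0^\infty qe^{-qt}\EE[\ee_x(Y_t)]\,\dd t=\EE\Big[G_q(x,Y_0)+\big(1-G_q(x,0)\big)h_q(Y_0)\Big].
\end{equation}
The right-hand side depends only on the initial law. So the marginals are unique, and they depend measurably on the starting point by Laplace inversion. Minimal $\hat\psi$-processes are stable under shifts and conditioning, so (1) follows for $\Ym$. It follows for $\Xm$ by symmetry.

\smallskip\noindent\textbf{3. The Feller semigroup.}
For a probability $\mu$ on $[0,\infty]$, let $\mathcal L\mu$ be its Laplace transform on $(0,\infty)$, extended by continuity to $[0,\infty]$. Thus $\mathcal L\delta_0=1$, $\mathcal L\delta_\infty=0$ and $\mathcal L\mu=\int\mathcal L\delta_w\,\mu(\dd w)$.

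Call a Markov kernel $S$ on $[0,\infty]$ \emph{dualizable} if it fixes $0$ and $\infty$, and if $y\mapsto S\ee_x(y)$ is completely monotone on $(0,\infty)$ for each $x\in(0,\infty)$. By Bernstein's theorem, there are then probabilities $S^*(x,\cdot)$ on $[0,\infty]$ with $S^*\ee_y(x)=S\ee_x(y)$. They extend to a weakly continuous family indexed by $x\in[0,\infty]$. By Fubini's theorem,
\[S^*\mathcal L\mu=\mathcal L(\mu S).\]
It follows that a product of dualizable kernels is dualizable, with $(S_1S_2)^*=S_2^*S_1^*$.

Let $Q^{\mathrm m}$ be the semigroup of $\Ym$, and let $S_q=\int_0^\infty qe^{-qt}Q^{\mathrm m}_t\dd t$. The function $h_q$ is completely monotone, as a pointwise limit of such functions. So $S_q$ is dualizable by \eqref{eq:resolvent}. The map $t\mapsto Q^{\mathrm m}_t\ee_x(y)$ is continuous, so $S_{n/t}^{\,n}\ee_x\to Q^{\mathrm m}_t\ee_x$ pointwise by the law of large numbers. Hence $Q^{\mathrm m}_t$ is dualizable.

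The kernels $P^{\mathrm e}_t=(Q^{\mathrm m}_t)^*$ therefore form a Markov semigroup on $\mathrm C([0,\infty])$. It is strongly continuous, because
\[\|P^{\mathrm e}_t\ee_y-\ee_y\|_\infty\le\EE^y\big[\|\mathcal L\delta_{\Ym_t}-\ee_y\|_\infty\big]\underset{t\to0}{\longrightarrow}0,\qquad y\in(0,\infty).\]
Let $\Xe$ be the associated Feller process. It satisfies \eqref{eq:extduality}, which determines it.

\smallskip\noindent\textbf{4. The extension property.}
Fix $y\in(0,\infty)$ and let $g_h=(P^{\mathrm e}_h\ee_y-\ee_y)/h$. By \eqref{eq:extduality} and the martingale problem of $\Ym$, we have $g_h\to\phi(\cdot,y)$ pointwise on $(0,\infty)$ as $h\to0$. The function $x\mapsto e^{xy}g_h(x)$ belongs to $\LK_y$. So Lemma \ref{lem:LK}-(1) and \eqref{eq:norm} show that $g_h$ is bounded, uniformly for small $h$.

With $f_h=h^{-1}\int_0^hP^{\mathrm e}_s\ee_y\,\dd s$, the process $f_h(\Xe_t)-\int_0^tg_h(\Xe_s)\dd s$ is a martingale. Stop it upon hitting $\{0,\infty\}$ and let $h\to0$. The stopped process satisfies the martingale problem of Definition \ref{def:minimal}. It is minimal by quasi-left-continuity, so it has the law of $\Xm$.
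\end{proof}

\begin{cor}\label{cor:bijection}
Let $X$ be a minimal Markov process on $[0,\infty]$. There is a Markov process $Y$ on $[0,\infty]$ satisfying \eqref{eq:duality} for all $x,y\in(0,\infty)$ if and only if $X$ is the minimal $\psi$-process of a dual symbol $\psi$. This symbol is unique.
\end{cor}

\begin{proof}
For sufficiency take $Y=\Ye$. Conversely, let $P$ be the semigroup of $X$. Let $F_t$ be the common value in \eqref{eq:duality}, extended to $[0,\infty)^2$ by monotone limits. In each variable it is the Laplace transform of a sub-probability, so $(e^{xy}F_t-1)/t$ is a dual symbol. For $x>0$, its functional is still $(P_tf(x)-f(x))/t$.

The proof of Theorem \ref{thm:necessity} now applies. The only change is that the second expression for $f_{s,y}$ holds on $(0,\infty)$ only, which suffices because $f_{s,y}-\ee_y$ vanishes at $0$ and $\infty$. Thus $(P_t\ee_y-\ee_y)/t$ converges boundedly to $\phi(\cdot,y)1_{(0,\infty)}$, for a dual symbol $\psi$. This gives the martingale problem, as in the proof of Theorem \ref{thm:uniqueness}-(3). It also identifies $\psi$.
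\end{proof}

\subsection{Behavior at the boundaries}

Let $\zeta_\Delta$ and $\hat\zeta_\Delta$ be the hitting times of $\Delta\in\{0,\infty\}$ by $\Xm$ and $\Ym$. Letting $x$ tend to the boundaries in \eqref{eq:extduality} gives
\begin{equation}\label{eq:entrance}
\EE_\infty[e^{-\Xe_ty}]=\PP^y(\hat\zeta_0\le t),\qquad\EE_0[e^{-\Xe_ty}]=\PP^y(\hat\zeta_\infty>t).
\end{equation}
With $1/0=\infty$ and $1/\infty=0$, it follows that \emph{$\Delta$ is non-absorbing for $\Xe$ if and only if $1/\Delta$ is accessible for $\Ym$}. Accessibility from one interior point is equivalent to accessibility from all of them.

The strong Markov property of $\Xe$, together with \eqref{eq:entrance}, also shows exactly how the two minimal processes fail to be dual. If they are independent and start from $x,y\in(0,\infty)$, then
\[\EE[e^{-x\Ym_t}]-\EE[e^{-\Xm_ty}]=\PP(\zeta_\infty+\hat\zeta_0\le t)-\PP(\zeta_0+\hat\zeta_\infty\le t).\]

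A boundary $\Delta$ is \emph{non-sticky} for $\Xe$ if $\PP_x(\Xe_t=\Delta)=0$ for all $t>0$ and $x\in[0,\infty]$. It is \emph{regular for itself} if, started from $\Delta$, the process visits $\Delta$ at arbitrarily small positive times. The link between these two properties in the next statement is the one observed in \cite[Section 7.4]{FR}.

\begin{prop}\label{prop:regular}
Let $\Delta\in\{0,\infty\}$ and $h(y)=\EE^y[e^{-\hat\zeta_\Delta}]$. If
\begin{equation}\label{eq:star}
h(y)\to1\quad\text{as }y\to\Delta,
\end{equation}
then $1/\Delta$ is non-sticky for $\Xe$, and $\Delta$ is regular for itself for $\Ye$. Condition \eqref{eq:star} holds as soon as $\Ym$, started from some $y\in(0,\infty)$, reaches $\Delta$ without a jump with positive probability.
\end{prop}

\begin{proof}
Under \eqref{eq:star}, $\PP^y(\hat\zeta_\Delta\le t)\to1$ as $y\to\Delta$, for every $t>0$. By \eqref{eq:entrance}, $\PP_{1/\Delta}(\Xe_t=1/\Delta)=0$. The same holds from any starting point, because $P^{\mathrm e}_t\ee_y$ is nonincreasing.

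Started from $\Delta$, the process $\Ye$ visits $\Delta$ during $[s,s+t]$ with probability $\EE^\Delta[\PP^{\Ye_s}(\hat\zeta_\Delta\le t)]$. This tends to $1$ as $s\downarrow0$. So $\Delta$ is regular for itself.

For the last assertion, $h$ is monotone by \eqref{eq:entrance}, and its limit at $\Delta$ is $\ell=\sup_{(0,\infty)}h$. Let $T_n$ be the entrance time of $\Ym$ into $[0,1/n)$ if $\Delta=0$, and into $(n,\infty]$ if $\Delta=\infty$. The strong Markov property gives
\[\EE^y[e^{-\hat\zeta_\Delta};T_n<\hat\zeta_\Delta]\le\ell\,\EE^y[e^{-T_n};T_n<\hat\zeta_\Delta].\]
Both expectations converge to $\EE^y[e^{-\hat\zeta_\Delta};\Ym_{\hat\zeta_\Delta-}=\Delta]$, which is positive by assumption. Hence $\ell=1$.
\end{proof}

\section{Applications and examples}\label{sec:examples}

\subsection{CBDIs with arbitrary mechanisms}

When $d=1$, the set $\LK_0$ consists of all branching mechanisms. For $\Psi,\hat\Psi\in\LK_0$, the function
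\begin{equation}\label{eq:cbdi}
\psi(x,y)=x\Psi(y)+y\hat\Psi(x)
\end{equation}
is a dual symbol. By It\^o's formula, $\Xm$ and $\Ym$ are the minimal $\mathrm{CBDI}(\Psi,\hat\Psi)$ and $\mathrm{CBDI}(\hat\Psi,\Psi)$ of \cite[Section 2]{FR}.

\begin{theo}\label{thm:cbdi}
For all $\Psi,\hat\Psi\in\LK_0$, the minimal $\mathrm{CBDI}(\Psi,\hat\Psi)$ has a Fellerian extension $\Xe$ on $[0,\infty]$ satisfying \eqref{eq:extduality}. Every non-absorbing boundary of $\Xe$ is non-sticky, and every boundary accessible for $\Xm$ is regular for itself for $\Xe$. In particular, a regular boundary has both properties.
\end{theo}

\begin{proof}
By Theorem \ref{thm:dimone}, Proposition \ref{prop:regular} and symmetry, it suffices to prove \eqref{eq:star} whenever $\Delta$ is accessible for $\Ym$. This process has no negative jumps, and it cannot jump to $\infty$ if $\hat\Psi(0)=0$. So Proposition \ref{prop:regular} covers every case except $\Delta=\infty$ with $\hat\lambda:=-\hat\Psi(0)>0$.

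In that case, let $\xi$ have the Gamma law with parameter $\theta\in(0,1)$, and put $f(y)=\EE[e^{-\xi y}]=(1+y)^{-\theta}$. Then
\[\EE[\phi(\xi,y)]=f(y)\Big(\frac{\theta\,\Psi(y)}{1+y}+y\,\EE\Big[\hat\Psi\Big(\frac{\xi}{1+y}\Big)\Big]\Big).\]
We have $\Psi(y)\le C(1+y)^2$, and the last expectation tends to $-\hat\lambda$ as $y\to\infty$. For small $\theta$, the right-hand side therefore tends to $-\infty$. Choose $y_0$ such that it is at most $-1$ on $[y_0,\infty)$, and let $\tau$ be the passage time of $\Ym$ below $y_0$.

Apply \eqref{eq:dynkin} to $\Ym$ with $q=1$, at the exit time from $[y_0,n]$. Average over $w=\xi$ and let $n\to\infty$. This gives
\[f(y)\ge\EE^y\big[1-e^{-\tau\wedge\hat\zeta_\infty}\big]+f(y_0)\,\EE^y[e^{-\tau}]\ge f(y_0)\,\EE^y\big[1-e^{-\hat\zeta_\infty}\big].\]
Since $f(y)\to0$ as $y\to\infty$, \eqref{eq:star} follows.
\end{proof}

\begin{rem}
The extensions built in \cite[Sections 3 and 5]{FR} satisfy \eqref{eq:extduality}, so they coincide with $\Xe$ whenever they are defined. When $\infty$ is regular, as in \cite[Section 7.2]{FR}, non-stickiness makes $(\Xe,\Ym)$ a Laplace pair with $\Xe$ conservative. The canonical $\psi$-process is then not conservative. So the assumption in Theorem \ref{thm:uniqueness}-(3) cannot be dropped.
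\end{rem}

\subsection{Several types and other interactions}

In any dimension, let $\Psi_i,\hat\Psi_i\in\LK_0$ be nonpositive on the face $\{z_i=0\}$, for $1\le i\le d$. Then
\[\psi(x,y)=\sum_ix_i\Psi_i(y)+\sum_iy_i\hat\Psi_i(x)\]
is a dual symbol. It describes a multitype CB process with the extra drift $-\hat\Psi_i$ on type $i$. This drift combines competition within each type with possibly non-Lipschitz cooperation between types. If all $\hat\Psi_i(0)$ vanish, the martingale problem is well posed exactly when the canonical process with swapped mechanisms does not explode. Remark \ref{rem:osgood} gives an explicit sufficient condition.

The following functions are also dual symbols. Several of them appear, for $d=1$, in \cite{FV24,FV25}.
\begin{itemize}
\item $\hat\Sigma(x_i)\Sigma(y_i)$, for nonnegative one-dimensional mechanisms $\Sigma,\hat\Sigma$. This is branching at a nonlinear rate, and it includes collisions.
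\item $-\hat\Phi(x)\Phi(y)$, for nonnegative $\Phi,\hat\Phi$ with $-\Phi,-\hat\Phi\in\LK_0$. This is density-dependent immigration.
\item $\Lambda(xy)$, for a one-dimensional $\Lambda\in\LK_1$. This is a L\'evy random environment, which may include catastrophes.
\item $e^{xy}F(x,y)-1$, where $F$ is the Laplace transform of a sub-probability on $K$ in each variable.
\end{itemize}
Our results apply to every finite sum of these symbols, with no condition relating the terms.

\subsection{An individual-based model}

We finally derive \eqref{eq:cbdi} from a contact process on the complete graph. The logistic case goes back to Dolgoarshinnykh and Lalley \cite{DL}, and its pathwise duality to Alkemper and Hutzenthaler \cite{AH}. The third rule below is analogous to the sampling of several potential parents in Gonz\'alez Casanova and Span\`o \cite{GS}.

Take $n^2$ sites, two finite measures $\pi_n,\hat\pi_n$ on $(0,\sqrt n]$, and two numbers $r_n,\hat r_n\ge0$. Independently of the others, each site
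\begin{itemize}
\item is emptied at rate $r_n+\hat r_n$;
\item at rate $\pi_n(\dd u)/n$, sends an arrow to each site independently with probability $u/n$;
\item at rate $\hat\pi_n(\dd u)/n$, receives an arrow from each site independently with probability $u/n$.
\end{itemize}
An arrow that leaves an occupied site makes its target occupied. Let $X^n_t$ be the number of occupied sites divided by $n$. Set
\[\Psi_n(y)=r_ny-\int(1-e^{-uy})\pi_n(\dd u),\]
and define $\hat\Psi_n$ in the same way. We assume that
\begin{equation}\label{eq:scaling}
r_n+\hat r_n=o(\sqrt n),\qquad\Psi_n\to\Psi\ \text{ and }\ \hat\Psi_n\to\hat\Psi\ \text{ on }(0,\infty).
\end{equation}
The limits belong to $\LK_0$ by Lemma \ref{lem:LK}, and every pair of mechanisms arises. Indeed, for $\Psi$ as in \eqref{eq:LK}, take
\[\pi_n=\nu|_{(1/k,k)}+(2ak^2+b^+k)\delta_{1/k}+c\,\delta_k,\qquad r_n=\int_{(1/k,1]}u\,\nu(\dd u)+2ak+b^-,\]
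where $b^\pm=\max(\pm b,0)$ and $k=k(n)$ tends to $\infty$ slowly enough.

\begin{prop}\label{prop:contact}
Assume \eqref{eq:scaling} and $X^n_0\to x\in(0,\infty)$. The sequence $(X^n)$ is tight in the Skorokhod space of $[0,\infty]$-valued paths. Every limit point, stopped upon reaching $\{0,\infty\}$, is the minimal $\mathrm{CBDI}(\Psi,\hat\Psi)$. If $\infty$ is inaccessible for both $\Xm$ and $\Ym$, then $X^n$ converges in law to $\Xm$.
\end{prop}

\begin{proof}
Let $\mathcal X^n$ be the generator of $X^n$, and fix $y>0$. At a state $z$, with $p=1-z/n$,
\begin{align*}
e^{zy}\mathcal X^n\ee_y(z)={}&(r_n+\hat r_n)\,nz\,(e^{y/n}-1)-z\int\Big[1-\Big(1-\frac un(1-e^{-y/n})\Big)^{n^2p}\Big]\pi_n(\dd u)\\
&-np\,(1-e^{-y/n})\int\Big[1-\Big(1-\frac un\Big)^{nz}\Big]\hat\pi_n(\dd u).
\end{align*}
By concavity, $|e^{-\kappa s}-e^{-s}|\le|\kappa-1|(1-e^{-s})$ for $\kappa,s\ge0$. So, up to relative errors $O((1+z)/\sqrt n)$, the three terms are
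\[(r_n+\hat r_n)zy,\qquad-z\int(1-e^{-uy})\pi_n(\dd u),\qquad-y\int(1-e^{-uz})\hat\pi_n(\dd u).\]
By \eqref{eq:scaling}, each of these is at most $C(1+z)(1+r_n+\hat r_n)$ in absolute value. Hence
\[\sup_z\big|\mathcal X^n\ee_y(z)-e^{-zy}\big(z\Psi_n(y)+y\hat\Psi_n(z)\big)\big|\longrightarrow0.\]
Lemma \ref{lem:LK}-(1) gives $|\hat\Psi_n(z)|\le C(1+z^2)$. By convexity, $\hat\Psi_n\to\hat\Psi$ locally uniformly on $(0,\infty)$, and on $[0,\infty)$ if $\hat\Psi(0)=0$. Thus the functions $\mathcal X^n\ee_y$ are uniformly bounded, which gives tightness \cite[Theorems 3.9.1 and 3.9.4]{EK}.

Along a subsequence, $X^n$ and the uniformly Lipschitz processes $\int_0^\cdot\mathcal X^n\ee_y(X^n_s)\dd s$ converge jointly to some $(Z,A)$. Then $\ee_y(Z)-A$ is a martingale, and $A'_t=\phi(Z_t,y)$ for almost every $t$ with $Z_t>0$. Theorem \ref{thm:dimone}-(1) identifies the stopped process.

Suppose finally that neither minimal process reaches $\infty$. Then $\hat\Psi(0)=0$, so $Z$ satisfies \eqref{eq:MP} at all times, and the canonical $\hat\psi$-process is never killed. It cannot explode either. Otherwise it would avoid $0$ between some rational time and the explosion, and by the Markov property $\Ym$ would reach $\infty$. By Theorem \ref{thm:uniqueness}, $Z$ absorbed at $\infty$ has the law of the $\psi$-process $\Xm$. Since $\Xm$ never reaches $\infty$, so does $Z$ itself have that law.
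\end{proof}

This model explains the duality at the level of individuals. Reversing time and all arrows exchanges $\pi_n$ and $\hat\pi_n$. The descendants of a set $A$ avoid a set $B$ exactly when the ancestors of $B$ avoid $A$. Moreover, two independent uniform subsets of sizes $xn$ and $yn$ are disjoint with probability tending to $e^{-xy}$. A L\'evy--Khintchine interaction is thus a branching mechanism read backwards in time.

\end{document}
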